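\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\hD}{\widehat{D}}

\title{Up-to-Any Fairness and Pareto Optimality with Chores:\\ Constant Factors and Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible chores among $n$ agents with positive additive disutilities. Fairness up to \emph{some} chore is always compatible with Pareto optimality (PO). Much less is known about fairness up to \emph{any} chore. To our knowledge, even for the two standard weakenings of EFX, namely proportionality up to any chore (PROPX) and epistemic EFX, no constant approximation factor was known to be compatible with exact PO.

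We show that constant factors are possible for both notions at once.
\begin{itemize}
\item Every instance has a PO allocation that is $\frac{2n}{n+1}$-PROPX and $4$-epistemic EFX. In this allocation each agent either does at most one chore, or bears at most $\frac{2n}{n+1}$ times her proportional share. The latter statement has the best possible constant for every $n$, even without PO.
\item In polynomial time one can compute an allocation that has these fairness guarantees and keeps them under every Pareto improvement.
\end{itemize}
No constant factor is possible if PO is strengthened to fractional PO, or if disutilities may be zero. So the result cannot be certified by market prices. Our proof instead uses alternating paths to place the very costly chores out of reach of every agent who might trade for them.
\end{abstract}

\section{Introduction}

Fairness and efficiency are the two basic requirements in allocating a set of tasks. The standard notion of efficiency is \emph{Pareto optimality (PO)}: no reallocation helps one agent without hurting another. The standard notions of fairness are envy-freeness and proportionality. These cannot be guaranteed when chores are indivisible, so they are relaxed by letting an agent ignore one of her chores.

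There are two ways to do this. The \emph{up-to-one} notions, EF1 and PROP1, let the agent ignore her worst chore. The \emph{up-to-any} notions, EFX and PROPX, must hold whichever of her chores she ignores. The difference matters when some chore is very costly. An up-to-one notion allows the agent who does that chore to be given a normal workload on top of it. An up-to-any notion, even an approximate one, requires that she do nothing else.

\paragraph{Up-to-one fairness with PO.} Existence is settled here. Aziz, Moulin and Sandomirskiy~\cite{AMS20} showed that PROP1 and PO allocations exist, and Mahara~\cite{Mah26} showed the same for EF1 and PO. Both results give the stronger property of \emph{fractional} Pareto optimality (fPO), which is certified by prices.

\paragraph{Up-to-any fairness with PO.} Without an efficiency requirement, PROPX allocations exist~\cite{Mou19,LLW22}, as do epistemic EFX allocations~\cite{CGRSV23} and $2$-EFX allocations~\cite{GM26}. With PO, the positive results we know of concern restricted instances~\cite{ALMWZ24,LWZ25,TWYZ25}. He and Tao~\cite{HT26} showed that EFX and PO are incompatible even for bivalued chores. Aziz and Li~\cite{AL26} showed that weighted PROPX and PO are incompatible, and they list the case of equal weights and positive disutilities as open. For general instances, we know of no published approximation to PROPX under PO that improves on the trivial factor $n$, obtained by giving all chores to one agent.

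It is therefore natural to ask whether PO is compatible with up-to-any fairness within \emph{some} constant factor. Our main result answers this for PROPX and for epistemic EFX. We write $D_i(S)$ for the disutility of agent $i$ for a set $S$ of chores, and $[m]$ for the set of all chores.

\begin{theorem}\label{thm:main}
Every instance with $n\ge 2$ agents and positive additive disutilities has a PO allocation $X$ in which every agent $i$ with $|X_i|\ge 2$ satisfies the following.
\begin{itemize}
\item[(F1)] $D_i(X_i)\le \frac{2}{n+1}\,D_i([m])$.
\item[(F2)] The chores outside $X_i$ can be partitioned into $n-1$ bundles, each of disutility at least $D_i(X_i)/4$ to agent $i$.
\end{itemize}
In particular, $X$ is $\frac{2n}{n+1}$-PROPX and $4$-epistemic EFX.
\end{theorem}

The constant in (F1) cannot be lowered for any $n$, even if PO is dropped. Thus exact efficiency costs nothing for this guarantee. We derive Theorem~\ref{thm:main} from an algorithmic statement, which says that fairness can be secured first and efficiency pursued afterwards by any means.

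\begin{theorem}\label{thm:robust}
For rational positive disutilities, one can compute in polynomial time an allocation $X$ with the following property. In every allocation $Y$ with $D_i(Y_i)\le D_i(X_i)$ for all $i$, every agent with two or more chores satisfies (F1) and (F2). Such an $X$ also exists for real positive disutilities.
\end{theorem}

Both hypotheses of Theorem~\ref{thm:main} are needed. With fPO in place of PO, or with zero disutilities allowed, no factor below $n$ is possible for PROPX and no finite factor is possible for epistemic EFX (Proposition~\ref{prop:limits}).

We also state what these theorems do not give. They do not decide whether \emph{exact} PROPX is compatible with PO, or whether a constant approximation of ordinary (non-epistemic) EFX is. We do not claim that $\frac{2n}{n+1}$ is optimal for PROPX itself, which is weaker than (F1), or that $4$ is optimal. The passage from Theorem~\ref{thm:robust} to an exactly PO allocation is not claimed to take polynomial time.

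\medskip
\noindent{\bf Organization of the rest of the paper.} Section~\ref{sec:model} gives the definitions, and explains the main obstacle and how we get around it. Section~\ref{sec:rw} gives an application to unequal entitlements and discusses further related work. Section~\ref{sec:alg} contains the algorithm and the proofs of both theorems. Section~\ref{sec:lower} contains the lower bounds.

\section{Model and Technical Overview}\label{sec:model}

An instance has a set $[n]=\{1,\dots,n\}$ of agents, with $n\ge2$, and a set $[m]$ of indivisible chores. Agent $i$ has disutility $d_{ij}>0$ for chore $j$, and $D_i(S)=\sum_{j\in S}d_{ij}$. An \emph{allocation} $X=(X_1,\dots,X_n)$ is a partition of $[m]$ into possibly empty bundles.

\medskip
\noindent{\bf Efficiency.} An allocation $Y$ \emph{weakly dominates} $X$ if $D_i(Y_i)\le D_i(X_i)$ for all $i$. It \emph{dominates} $X$ if, in addition, one of these inequalities is strict. An allocation is PO if no allocation dominates it. It is fPO if it is not dominated even when chores may be split.

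\medskip
\noindent{\bf Fairness.} We use the following two notions.

\begin{definition}
Let $\alpha\ge1$. An allocation $X$ is
\begin{enumerate}
\setlength\itemsep{0em}
\item \emph{$\alpha$-PROPX} if $D_i(X_i\setminus\{j\})\le \alpha\, D_i([m])/n$ for every agent $i$ and every $j\in X_i$;
\item \emph{$\alpha$-epistemic EFX} if for every agent $i$ there is a partition $Z_1,\dots,Z_{n-1}$ of $[m]\setminus X_i$ such that $D_i(X_i\setminus\{j\})\le\alpha\, D_i(Z_k)$ for every $j\in X_i$ and every $k\in[n-1]$.
\end{enumerate}
\end{definition}

Ordinary $\alpha$-EFX asks that the bundles $Z_k$ be those of the other agents. An agent with at most one chore meets both conditions automatically. For any other agent, (F1) and (F2) imply them with $\alpha=\frac{2n}{n+1}$ and $\alpha=4$, respectively. Multiplying all the disutilities of one agent by a positive number changes none of these notions.

\subsection{Why Pareto Improvements Destroy Fairness}

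A guarantee of the form ``agent $i$ bears at most $u_i$'' survives every Pareto improvement, so it combines with PO for free. Up-to-any guarantees are not of this form. They allow an arbitrarily costly bundle as long as it is a single chore, and an improvement may replace that chore by many.

For example, let every agent have total disutility $n$, so that all proportional shares equal $1$. Suppose agent~1 holds a single chore that costs her $n/2$ and costs agent~2 only $1$. Suppose agent~2 holds many tiny chores that together cost her $1$ and cost agent~1 $n/4$. Both agents satisfy PROPX. Exchanging their bundles is a Pareto improvement, and afterwards agent~1 violates PROPX by a factor close to $n/4$.

The example suggests a remedy. Give each agent a cap $u_i$, and call a chore \emph{affordable} for her if it costs her at most $u_i$. Let an agent exceed her cap only with a single chore that no capped agent can afford. Such chores cannot leave the agents who hold them, and if they are matched to these agents optimally, no improvement can add anything to their bundles (Lemma~\ref{lem:protect}).

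The difficulty is that all the affordable chores must then fit within the caps. Rounding a fractional allocation adds up to one chore to each bundle, and an affordable chore may fill a cap by itself. Raising the caps does not remove the problem, since it makes further chores affordable.

\subsection{Two Thresholds and a Matching Between Them}

We use two thresholds for each agent. After scaling, the lower one is $1$ and the cap is $u_i\in(1,2]$. A chore is \emph{light} for her if it costs her at most $1$, and \emph{heavy} otherwise. We divide the agents into three groups.
\begin{itemize}
\setlength\itemsep{0em}
\item The \emph{bulk} agents share the bulk of the chores. They receive only chores that are light for them.
\item Each \emph{matched} agent holds one chore that she can afford.
\item Each \emph{retired} agent holds one chore that no bulk or matched agent can afford.
\end{itemize}
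The matched agents handle the chores that lie between the two thresholds. They need no protection, because they are within their caps. Every chore held outside the bulk is heavy for every bulk agent. Hence the work left for the bulk shrinks at least as fast as the bulk itself.

At the start, all agents are in the bulk. As long as a certain Hall condition fails, we move at least one agent out of the bulk. An alternating-path search decides whether she becomes matched or retired. When the Hall condition holds, a price argument shows that the remaining chores can be divided fractionally, with load at most $1$ for all bulk agents but one. The exceptional agent may use her whole cap. We round along a forest rooted at her, so that she receives no additional chore. This last step is what gives the exact constant $\frac{2n}{n+1}$.

\section{Applications and Further Related Work}\label{sec:rw}

Theorem~\ref{thm:main} also gives a bound for unequal entitlements, where exact compatibility fails~\cite{AL26}. Let $H_n=\sum_{k\le n}1/k$.

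\begin{corollary}
Let $w_1,\dots,w_n>0$ be entitlements summing to $1$. There is a PO allocation in which every agent $i$ does at most one chore or bears at most $2H_n\cdot w_iD_i([m])$.
\end{corollary}

\begin{proof}
Order the agents so that $w_1\ge\dots\ge w_n$. Some $k$ has $kw_k\ge1/H_n$, as otherwise the entitlements would sum to less than $1$. Apply Theorem~\ref{thm:main} to the first $k$ agents (if $k=1$, give everything to agent~1), and give nothing to the others. An agent $i\le k$ with two or more chores bears at most $2D_i([m])/(k+1)\le 2H_nw_iD_i([m])$. Disutilities are positive, so a dominating allocation would also give nothing to the agents after $k$. Hence the allocation is PO.
\end{proof}

The closest earlier work is that of Aziz, Li, Moulin, Wu and Zhu~\cite{ALMWZ24} and of Aziz and Li~\cite{AL26}, who study exact PROPX together with PO. Constant-factor EFX for chores was first obtained by Garg, Murhekar and Qin~\cite{GMQ25}, and the factor was improved to $2$ by Garg and Murhekar~\cite{GM26}. A factor of $3+\varepsilon$ is achievable in polynomial time~\cite{Mur26,QFLLC26}. These proofs begin with a price-supported solution and then exchange chores so that very costly chores end up alone. The exchanges give up efficiency. For bivalued chores, Lin, Wu and Zhou~\cite{LWZ25} obtain approximate EFX while retaining fPO. Shah~\cite{Sha26} shows that computing an EF1 and fPO allocation is PPAD-complete, and gives algorithms that relax both properties. For goods, Mahabadi, Ramakrishnan and Tarnawski~\cite{MRT26} show that $\alpha$-EFX and PO are incompatible for $\alpha>2/3$, and ask whether any constant is possible.

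Our proof uses three known ideas. Truncating values at the share being defined comes from the truncated proportional share of Babaioff, Ezra and Feige~\cite{BEF22}. Setting aside a Hall violator and continuing with the remaining agents is the idea behind the lone-divider method and envy-free matchings~\cite{AS22}. Discarding the long jobs of each machine and rounding along a sparse support graph is due to Lenstra, Shmoys and Tardos~\cite{LST90}. We prove the versions that we need, and otherwise rely only on linear programming duality and standard facts about augmenting paths.

\section{The Algorithm}\label{sec:alg}

We first show how unaffordable chores protect their holders. We then choose the caps, construct the three groups of agents, and divide the chores that remain.

\subsection{Protecting the Retired Agents}

\begin{lemma}\label{lem:protect}
Let $R\subseteq[n]$ and $H\subseteq[m]$ with $|R|=|H|$, and let $u_i\ge0$ for $i\notin R$. Suppose that $d_{ij}>u_i$ for all $i\notin R$ and $j\in H$. Let $\pi:R\to H$ be a bijection minimizing $\sum_{r\in R}d_{r\pi(r)}$. Let $X$ be an allocation with $X_r=\{\pi(r)\}$ for $r\in R$ and $D_i(X_i)\le u_i$ for $i\notin R$. Then every allocation $Y$ that weakly dominates $X$ has $|Y_r|=1$ for all $r\in R$.
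\end{lemma}

\begin{proof}
An agent $i\notin R$ has $D_i(Y_i)\le u_i$, so $Y_i$ contains no chore of $H$. We can therefore define $f:R\to R$ by letting $f(r)$ be the agent who holds $\pi(r)$ in $Y$. Let $C$ be the set of agents that lie on cycles of $f$, including fixed points. Then $f$ permutes $C$. Define a bijection $\pi':R\to H$ by $\pi'(f(r))=\pi(r)$ for $r\in C$, and $\pi'(r)=\pi(r)$ for $r\notin C$.

For $r\in C$ we have $\pi'(r)\in Y_r$, and hence
\[
d_{r\pi'(r)}\le D_r(Y_r)\le d_{r\pi(r)}.
\]
By the minimality of $\pi$, all these inequalities are equalities. Since disutilities are positive, $Y_r=\{\pi'(r)\}$ for every $r\in C$.

It remains to show that $C=R$. Iterating $f$ from any agent leads into $C$. So if $C\ne R$, some $r\notin C$ has $f(r)\in C$. Then $Y_{f(r)}$ contains $\pi(r)$, which is not in $\pi(C)$. But the only chore in $Y_{f(r)}$ is $\pi'(f(r))\in\pi(C)$, a contradiction.
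\end{proof}

This already proves Theorem~\ref{thm:robust} when $m\le n$. Take $H=[m]$, let $R$ be any $m$ agents, and set $u_i=0$ and $X_i=\emptyset$ for the others. In every allocation that weakly dominates $X$, each agent has at most one chore. From now on we assume that $m\ge n+1$.

\subsection{Thresholds and Caps}

Let $t_i$ be the $n$th largest of the numbers $d_{i1},\dots,d_{im}$. The function
\[
g_i(\tau)=\sum_{j\in[m]}\min\{d_{ij}/\tau,\,1\}
\]
is continuous and nonincreasing for $\tau>0$, and it tends to $0$. Let $\tau_i$ be the smallest $\tau\ge t_i$ with $g_i(\tau)\le n+1$. Between consecutive disutility values, $g_i$ has the form $a+b/\tau$, so $\tau_i$ can be found by sorting and solving a linear equation.

We divide the disutilities of agent $i$ by $\tau_i$, and assume from here on that $\tau_i=1$. Define the truncated disutility and the cap of agent $i$ by
\[
\hD_i(S)=\sum_{j\in S}\min\{d_{ij},1\},\qquad u_i=\hD_i([m])-(n-1).
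\]
Chore $j$ is \emph{light} for $i$ if $d_{ij}\le1$, \emph{heavy} if $d_{ij}>1$, and \emph{affordable} if $d_{ij}\le u_i$.

\begin{observation}\label{obs:caps}
For every agent $i$ the following hold.
\begin{enumerate}
\setlength\itemsep{0em}
\item[(a)] At most $n-1$ chores are heavy for $i$.
\item[(b)] $1<u_i\le2$. In particular, light chores are affordable.
\item[(c)] If $u_i<2$, then $t_i=1$.
\item[(d)] If $S$ consists of light chores and $D_i(S)<2$, then $D_i(S)\le u_i$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (a) holds because $t_i\le1$. We have $\hD_i([m])=g_i(1)\le n+1$, so $u_i\le2$. If $t_i<1$, then the minimality of $\tau_i$ and the continuity of $g_i$ give $g_i(1)=n+1$, so $u_i=2$. This proves (c).

Suppose that $t_i=1$, and let $T$ consist of $n$ costliest chores of $i$. Every chore in $T$ costs at least $1$, and every other chore costs at most $1$. Thus $u_i=1+D_i([m]\setminus T)$. This exceeds $1$ because $m>n$, which completes (b).

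Part (d) is immediate if $u_i=2$. Otherwise $t_i=1$. The set $S$ then contains at most one chore of $T$, and such a chore costs exactly $1$ since it is light. Hence $D_i(S)\le1+D_i([m]\setminus T)=u_i$.
\end{proof}

The next lemma shows that any bundle within the cap is fair, whichever chores it contains.

\begin{lemma}\label{lem:fair}
If $D_i(X_i)\le u_i$, then agent $i$ satisfies (F1) and (F2).
\end{lemma}

\begin{proof}
Since $u_i\le2$, we have
\[
D_i([m])\ \ge\ \hD_i([m])\ =\ n-1+u_i\ \ge\ \frac{n+1}{2}\,u_i .
\]
This gives (F1). For (F2), it suffices to find $n-1$ disjoint subsets of $[m]\setminus X_i$ of disutility at least $1/2$ each, because the unused chores can be added to any of them and $D_i(X_i)\le2$.

If $u_i<2$, then $t_i=1$, so at least $n$ chores cost $1$ or more. The bundle $X_i$ contains at most one of them, and the others give the required subsets.

If $u_i=2$, then $\hD_i([m]\setminus X_i)\ge(n+1)-2=n-1$. Make each chore of $[m]\setminus X_i$ that costs at least $1/2$ into a subset by itself. Add the remaining chores one at a time to an open subset, and close that subset as soon as its disutility reaches $1/2$. Every completed subset has disutility at least $1/2$ and truncated disutility at most $1$. The subset left open has disutility below $1/2$. If at most $n-2$ subsets were completed, we would have $\hD_i([m]\setminus X_i)<n-1$, a contradiction.
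\end{proof}

\subsection{Shrinking the Bulk}

\begin{definition}
A \emph{configuration} consists of a partition of the agents into the bulk $B\ne\emptyset$, the matched agents $A$ and the retired agents $R$, a partition of the chores into $L$, $G$ and $H$, and a bijection $\mu:A\to G$, such that
\begin{enumerate}
\setlength\itemsep{0em}
\item[(C1)] $\mu(a)$ is affordable for $a$, for every $a\in A$;
\item[(C2)] $|H|=|R|$, and no chore of $H$ is affordable for any agent of $B\cup A$;
\item[(C3)] every chore of $G\cup H$ is heavy for every agent of $B$.
\end{enumerate}
The configuration is \emph{settled} if, for every $i\in B$, the chores of $L$ that are heavy for $i$ can be matched to distinct agents of $B$ for whom they are light.
\end{definition}

Taking $B=[n]$ and $L=[m]$ gives a configuration. In every configuration, $|G\cup H|=n-|B|$. Algorithm~\ref{alg:shrink} is applied to a configuration that is not settled. As usual, an alternating path from a chore leaves each chore along a non-matching edge and leaves each agent along her matching edge.

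\begin{algorithm}[ht]
\caption{Shrink}\label{alg:shrink}
\begin{algorithmic}[1]
\State Pick $i\in B$ whose heavy chores in $L$ cannot all be matched into $B$ along light edges.
\State Take a maximum such matching $\nu$, and let $j$ be one of these chores that $\nu$ leaves unmatched.
\State Let $Q$ and $W$ be the chores and agents reachable from $j$ by $\nu$-alternating paths of light edges.
\If{$W\neq\emptyset$}
  \State Move $W$ from $B$ to $A$ and $Q\setminus\{j\}$ from $L$ to $G$, and extend $\mu$ by $\nu$.\label{line:hall}
\Else
  \State Search for $\mu$-alternating paths from $j$ along affordable edges between $G\cup\{j\}$ and $A\cup B$.
  \If{some agent $b\in B$ is reached}
    \State Augment $\mu$ along the path, move $b$ from $B$ to $A$, and move $j$ from $L$ to $G$.\label{line:augment}
  \Else
    \State Let $A'\subseteq A$ be the set of agents reached.
    \State Move $A'$ and one arbitrary agent of $B$ to $R$, and move $\mu(A')\cup\{j\}$ to $H$.\label{line:retire}
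  \EndIf
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:shrink}
Given a configuration that is not settled, Algorithm~\ref{alg:shrink} produces a configuration with a smaller bulk.
\end{lemma}

\begin{proof}
Since $\nu$ is a maximum matching, it matches $W$ perfectly with $Q\setminus\{j\}$. Moreover, $W$ is exactly the set of bulk agents for whom some chore of $Q$ is light. All chores of $Q$ are heavy for $i$, so $i\notin W$. We consider the three possible outcomes.

\medskip
\noindent\emph{Line~\ref{line:hall}.} The bulk becomes smaller and still contains $i$. The new matching edges are light and hence affordable, which gives (C1). The sets $B\cup A$, $R$ and $H$ do not change, which gives (C2). The chores of $Q$ are heavy for every agent of $B\setminus W$, which gives (C3).

\medskip
In the other two outcomes, $W=\emptyset$, so $j$ is heavy for every bulk agent. Agent $i$ then has at least $|G\cup H|+1=n-|B|+1$ heavy chores. By Observation~\ref{obs:caps}(a), $|B|\ge2$. In both outcomes exactly one agent leaves $B$, and $j$ is the only chore that leaves $L$. So the bulk stays nonempty, and (C3) is preserved.

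\medskip
\noindent\emph{Line~\ref{line:augment}.} After the augmentation, $A\cup\{b\}$ is matched perfectly with $G\cup\{j\}$ along affordable edges. This gives (C1). The sets $B\cup A$, $R$ and $H$ do not change, which gives (C2).

\medskip
\noindent\emph{Line~\ref{line:retire}.} The restriction of $\mu$ to $A\setminus A'$ satisfies (C1). Both $R$ and $H$ grow by $|A'|+1$. The search reached all the chores in $\mu(A')\cup\{j\}$, so every agent of $A\cup B$ who can afford one of them lies in $A'$ and is now retired. The chores that were already in $H$ remain unaffordable, because $B\cup A$ has only lost agents. This gives (C2).
\end{proof}

Thus at most $n-1$ calls lead to a settled configuration.

\subsection{Dividing the Remaining Chores}

Fix a settled configuration. Let $b=|B|$, and let $r\in B$ be a bulk agent with the largest cap. Define capacities $\kappa_r=u_r$ and $\kappa_i=1$ for $i\in B\setminus\{r\}$. By (C3) and the definition of $u_i$, every $i\in B$ has
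\begin{equation}\label{eq:left}
\hD_i(L)=(n-1+u_i)-(n-b)=b-1+u_i .
\end{equation}
Since the configuration is settled, every chore of $L$ is light for some bulk agent.

\begin{lemma}\label{lem:frac}
There are numbers $x_{ij}\ge0$, for $i\in B$ and $j\in L$, such that $x_{ij}>0$ only if $j$ is light for $i$, and
\[
\sum_{i\in B}x_{ij}=1\quad\text{for all }j\in L,\qquad \sum_{j\in L}d_{ij}x_{ij}\le\kappa_i\quad\text{for all }i\in B.
\]
\end{lemma}

\begin{proof}
For a vector $y\in\mathbb{R}^B_{\ge0}$, define the price of a chore $j\in L$ by
\[
p_j=\min\{y_kd_{kj}: k\in B,\ j\text{ is light for }k\}.
\]
By linear programming duality, the system is feasible if $\sum_{j\in L}p_j\le\sum_{k\in B}y_k\kappa_k$ for every such $y$.

Fix $y$, and let $i\in B$ minimize $y_i$. Suppose that $\ell$ chores of $L$ are heavy for $i$. They can be matched along light edges to a set $W\subseteq B$ of $\ell$ agents. Their total price is therefore at most $\sum_{k\in W}y_k$. By~\eqref{eq:left}, the other chores of $L$ have total disutility $b-\ell+(u_i-1)$ to agent $i$, and they are light for her. Hence
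\begin{align*}
\sum_{j\in L}p_j
&\le\sum_{k\in W}y_k+(b-\ell)\,y_i+(u_i-1)\,y_i\\
&\le\sum_{k\in W}y_k+\sum_{k\in B\setminus W}y_k+(u_r-1)\,y_r
\ =\ \sum_{k\in B}y_k\kappa_k .
\end{align*}
The second inequality uses $|B\setminus W|=b-\ell$, the minimality of $y_i$, and $0<u_i-1\le u_r-1$.
\end{proof}

\begin{lemma}\label{lem:round}
In polynomial time, $L$ can be partitioned into bundles $(X_i)_{i\in B}$ with $D_i(X_i)\le u_i$ for all $i\in B$.
\end{lemma}

\begin{proof}
Compute $x$ as in Lemma~\ref{lem:frac} by linear programming. Call $\sum_jd_{ij}x_{ij}$ the load of agent $i$. The support graph of $x$ joins $i$ and $j$ whenever $x_{ij}>0$.

We first make this graph a forest. Suppose it has a cycle $i_1,j_1,i_2,j_2,\dots,i_k,j_k,i_1$, and write $i_{k+1}=i_1$. For each $s\in[k]$, move an amount $\delta_s$ of chore $j_s$ from $i_s$ to $i_{s+1}$, where
\[
\delta_{s+1}=\delta_s\cdot d_{i_{s+1}j_s}\big/d_{i_{s+1}j_{s+1}}\qquad(1\le s<k).
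\]
The loads of $i_2,\dots,i_k$ do not change, and the load of $i_1$ changes linearly in $\delta_1$. Choose the sign of $\delta_1$ so that this load does not increase. Then increase $|\delta_1|$ until some $x_{ij}$ on the cycle becomes zero. No edge is created and at least one disappears, so after at most $nm$ such steps the support graph is a forest. (Equivalently, one can take a vertex that minimizes the total load among the feasible points, and apply these steps to it. All changes of load are then zero, so no cycle can be present, and the numbers involved have polynomial size.)

Root every tree at an agent, and use $r$ as the root of her tree. If a chore has no children, then its parent holds all of it in $x$, and we give it to her. If it has children, we give it to any one of them. Every agent receives only chores that are light for her.

A root $i$ receives only chores that she held entirely, so $D_i(X_i)\le\kappa_i\le u_i$. Any other agent $i$ has $\kappa_i=1$ and holds a positive fraction of her parent chore. The chores that she held entirely therefore cost her strictly less than $1$ in total. She receives these chores and possibly her parent chore, which costs at most $1$. Thus $D_i(X_i)<2$, and Observation~\ref{obs:caps}(d) gives $D_i(X_i)\le u_i$.
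\end{proof}

\subsection{Main Algorithm}

Algorithm~\ref{alg:main} puts the pieces together for $m\ge n+1$.

\begin{algorithm}[ht]
\caption{Full Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State Scale the disutilities so that $\tau_i=1$ for all $i$, and compute the caps $u_i$.
\State $B\gets[n]$, $L\gets[m]$, and $A,R,G,H\gets\emptyset$.
\While{the configuration is not settled}
  \State Apply \textbf{Shrink}.
\EndWhile
\State Divide $L$ among $B$ by Lemma~\ref{lem:round}.
\State Give $\mu(a)$ to each $a\in A$.
\State Give $H$ to $R$ by a perfect matching of minimum total disutility.
\State \textbf{Return} the resulting allocation $X$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
The case $m\le n$ was treated after Lemma~\ref{lem:protect}. For $m\ge n+1$, run Algorithm~\ref{alg:main}. By Lemma~\ref{lem:shrink}, the loop runs at most $n-1$ times. Each test and each call takes at most $n+1$ bipartite matching computations. The rest of the algorithm consists of one linear program, the rounding, and one minimum-cost matching. So the running time is polynomial for rational input. The construction is equally valid for real input.

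By Lemma~\ref{lem:round} and (C1), every agent $i\notin R$ has $D_i(X_i)\le u_i$. By (C2), the hypotheses of Lemma~\ref{lem:protect} hold. Let $Y$ weakly dominate $X$. Every agent of $R$ has exactly one chore in $Y$. Every other agent has $D_i(Y_i)\le u_i$, and so satisfies (F1) and (F2) by Lemma~\ref{lem:fair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ from Theorem~\ref{thm:robust}. Among the allocations that weakly dominate $X$, let $Y$ minimize $\sum_iD_i(Y_i)$. An allocation dominating $Y$ would weakly dominate $X$ and have a smaller sum. Hence $Y$ is PO. By Theorem~\ref{thm:robust}, it has the stated fairness guarantees.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first show that the constant in (F1) is exact.

\begin{observation}
For every $n\ge2$ there is an instance in which every allocation has an agent $i$ with $|X_i|\ge2$ and $D_i(X_i)\ge\frac{2}{n+1}D_i([m])$.
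\end{observation}

\begin{proof}
Take $n+1$ chores that cost $1$ to everyone. Some agent receives at least two of them.
\end{proof}

Next we show that Theorem~\ref{thm:main} extends neither to fPO nor to zero disutilities. Examples with one large chore and private small chores are familiar from work on EFX and PROPX; see~\cite{ALMWZ24,GMQ25,TWYZ25}. We include a short proof for completeness.

\begin{proposition}\label{prop:limits}
Let $n\ge2$, $\alpha<n$ and $\beta<\infty$.
\begin{enumerate}
\setlength\itemsep{0em}
\item There is an instance with positive disutilities in which no fPO allocation is $\alpha$-PROPX or $\beta$-epistemic EFX.
\item There is an instance with nonnegative disutilities in which no PO allocation is $\alpha$-PROPX or $\beta$-epistemic EFX.
\end{enumerate}
\end{proposition}

\begin{proof}
Both instances have a chore $g$ that costs $1$ to everyone, and a chore $s_i$ for each agent $i$. For a small $\varepsilon>0$, chore $s_i$ costs $2\varepsilon$ to every agent other than $i$. It costs agent $i$ herself $\varepsilon$ in the first instance and $0$ in the second.

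Consider an allocation in which agent $a$ holds $g$ and another agent $k$ holds $s_a$. In the first instance, move $s_a$ to $a$ and move a $3\varepsilon/2$ fraction of $g$ to $k$. Both agents gain, so the allocation is not fPO. In the second instance, moving $s_a$ to $a$ is already a Pareto improvement.

Thus, in every allocation under consideration, the holder $a$ of $g$ also holds $s_a$. After ignoring $s_a$ she still bears at least $1$. Her proportional share is at most $(1+2n\varepsilon)/n$, and the chores outside her bundle cost her at most $2n\varepsilon$ in total. Both claims follow for sufficiently small $\varepsilon$.
\end{proof}

\end{document}
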